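# Quantum SDP Solvers with Quantum Inputs: Faster Gibbs Sampling, Faster Constraint Search, and Applications to Quantum Learning

Claude

*Autonomous unpublished manuscript*

## Abstract

We improve the quantum solver for semidefinite programs (SDPs) whose constraint matrices are supplied as quantum states. In this model, formalized by Brandão, Kalev, Li, Lin, Svore and Wu, each of the $m$ constraint matrices is a difference of two positive semidefinite $n\times n$ matrices of total trace at most $B$. Among bounds polylogarithmic in $n$, the best we know of is due to van Apeldoorn and Gilyén: $\tilde O(B\sqrt m\,\epsilon^{-4}+B^{3.5}\epsilon^{-7.5})$ queries for error $\epsilon$.

Our solver makes $\tilde O(B\sqrt m\,\epsilon^{-3}+B^{1.5}\epsilon^{-5.5})$ queries. When the two matrices are the positive and negative parts of the constraint, the first term drops to $\sqrt{mB}\,\epsilon^{-3}$, at an additive cost of $B^{2.5}\epsilon^{-3.5}$. For fixed $\epsilon$, the term depending on $m$ is optimal up to logarithms in both cases. The same bounds hold for learning a quantum state with respect to $m$ low-rank measurements.

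The solver rests on two new subroutines. One prepares the Gibbs state of a difference of positive matrices of total trace $\beta$ with $\tilde O(\beta^{1.5})$ queries, improving on $\tilde O(\beta^{3.5})$. The other estimates a trace by letting each oracle call act on many copies of the candidate solution.

## 1 Introduction

**Motivation.** Brandão et al. [1] gave two quantum SDP solvers. The first reads matrix entries and necessarily costs $\Omega(\sqrt n)$. The second receives the matrices as quantum states, costs only $\mathrm{polylog}(n)$ in the dimension, and underlies their application to learning. In the second model the trace bound $B$ takes over the role of the dimension. Van Apeldoorn and Gilyén [2] showed that, at fixed precision, the complexity lies between $B\sqrt m$ and $B\sqrt m+B^{3.5}$ up to logarithms.

This paper concerns the second model. We lower the exponent $3.5$ to $1.5$. We also show that $B\sqrt m$ can be replaced by $\sqrt{Bm}$ for the most natural inputs, including those that arise in learning.

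**The SDP approximate feasibility problem.** The input consists of Hermitian $n\times n$ matrices $A_1,\dots,A_m$ with $\|A_j\|\le1$, reals $a_1,\dots,a_m$, and $\epsilon\in(0,1)$. Let
$$\mathcal S_\epsilon=\{X\succeq0:\ \operatorname{Tr}X=1,\ \operatorname{Tr}(A_jX)\le a_j+\epsilon\ \text{ for all } j\in[m]\}.$$
A solver must either describe some $X\in\mathcal S_\epsilon$ or correctly report that $\mathcal S_0=\emptyset$. As in [1, 2], the description is a sparse vector $y\ge0$ with $X\propto\exp(-\sum_jy_jA_j)$. Clipping each $a_j$ to $[-2,1]$ changes neither set, so we assume this has been done. The notation $\tilde O$ hides factors polylogarithmic in $m,n,B$ and $1/\epsilon$.

### 1.1 Faster quantum SDP solvers with quantum inputs

**Quantum input model.** Each matrix comes with a decomposition $A_j=A_j^+-A_j^-$, where $A_j^\pm\succeq0$. A query is a possibly controlled call to one of the following oracles of [1], or to its inverse.

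- **Oracle 1 (traces).** $|j\rangle|0\rangle|0\rangle\mapsto|j\rangle|\operatorname{Tr}A_j^+\rangle|\operatorname{Tr}A_j^-\rangle$.
- **Oracle 2 (states).** $|j\rangle|0\rangle|0\rangle\mapsto|j\rangle|\psi_j^+\rangle|\psi_j^-\rangle$, where $|\psi_j^\pm\rangle$ purifies $A_j^\pm/\operatorname{Tr}A_j^\pm$.
- **Oracle 3 (thresholds).** $|j\rangle|0\rangle\mapsto|j\rangle|a_j\rangle$.

We are given numbers $1\le L\le B$ such that, for every $j$,
$$\operatorname{Tr}(A_j^++A_j^-)\le B,\qquad\|A_j^++A_j^-\|\le L.\tag{1}$$
The choice $L=B$ is always valid, so (1) adds no assumption to the model. If $A_j^\pm$ are the positive and negative parts of $A_j$, which we call the *spectral decomposition*, then $L=1$ is valid.

**Theorem 1** (informal; see Theorem C.1). *The feasibility problem can be solved with*
$$\tilde O\left(\frac{\sqrt{mBL}}{\epsilon^{3}}+\Big(\frac BL+\frac1{\epsilon^2}\Big)\frac{B^{1.5}}{\epsilon^{3.5}}\right)\tag{2}$$
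*queries.*

The table compares the two extreme choices of $L$ with earlier work. Logarithms are omitted, and $r$ bounds the ranks.

| Solver | Decomposition | Queries |
|---|---|---|
| [1] | any | $(\sqrt m+\mathrm{poly}(r))\,\mathrm{poly}(B,1/\epsilon)$ |
| [2] | any | $B\sqrt m\,\epsilon^{-4}+B^{3.5}\epsilon^{-7.5}$ |
| Theorem 1, $L=B$ | any | $B\sqrt m\,\epsilon^{-3}+B^{1.5}\epsilon^{-5.5}$ |
| Theorem 1, $L=1$ | spectral | $\sqrt{mB}\,\epsilon^{-3}+B^{2.5}\epsilon^{-3.5}+B^{1.5}\epsilon^{-5.5}$ |

The dependence of the first term of (2) on $m$, $B$ and $L$ cannot be improved.

**Theorem 2** (informal; see Theorem C.2). *Every solver needs $\Omega(\sqrt{mBL}/\epsilon)$ queries. For spectral decompositions of rank at most $r$, every solver needs $\Omega(\sqrt{mr}/\epsilon)$ queries.*

**Corollary 3** (informal; see Corollary C.3). *Fix a small $\epsilon$. For arbitrary decompositions the query complexity is $\tilde\Theta(B\sqrt m)$ whenever $m\ge B$. For spectral decompositions of rank at most $r$ it is $\tilde O(\sqrt{mr}+m^{1/3}r^{7/6}+r^{3/2})$, and it is $\tilde\Theta(\sqrt{mr})$ whenever $m\ge r^4$.*

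The bound of [2] gives the first statement only for $m\ge B^5$. In the second setting it gives $\tilde O(r\sqrt m+r^{3.5})$.

**Remark.** For $L=B$, our gate count is within a factor $\tilde O(\epsilon^{-2})$ of the query bound, without any quantum random-access memory. The further gain from $L<B$ is a gain in queries only.

### 1.2 Related works on quantum SDP solvers

Quantum SDP solvers were introduced by Brandão and Svore [3] and improved in [4]. The quantum input model and the fast quantum OR lemma are from [1]. The closest work is [2], which removed the dependence on the rank and gave a Gibbs sampler of cost $\tilde O(\beta^{3.5})$. It also proved a lower bound of $\tilde\Omega(B\sqrt m/\epsilon)$ for unrestricted decompositions, which Theorem 2 refines.

Solvers for block-encoded matrices apply to the present model too, but carry a factor $\sqrt n$ [2]. The classical solvers of [5, 6] use different forms of access.

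We take the outer loop and the search procedure from [1, 2]. Our contribution is the two subroutines that they call.

### 1.3 Techniques

**Gibbs sampler with quantum inputs.** The main technical result is the following.

**Theorem 4** (informal; see Theorem E.2). *Given purified access to $K^\pm\succeq0$ of total trace at most $\beta$, the Gibbs state of $K^+-K^-$ can be prepared to trace distance $\xi$ with $\beta^{3/2}\,\mathrm{polylog}(\beta/\xi)$ queries.*

The task is to prepare a state proportional to $e^H$, given a state proportional to some $W\succeq H$ of trace $O(\beta)$. This state has overlap $\Omega(1/\beta)$ with every eigenvector of $H$ whose eigenvalue is at least 1. Warm starts of this kind appear in [1, 2], and Liu, Wang and Yu [7] use one to estimate operator norm distance. However, filtering produces $f(H)Wf(H)$, which is not a function of $H$. Earlier samplers correct this with a second layer of spectral processing, whose cost multiplies that of the first.

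We avoid the correction by writing $e^H$, up to small error, as
$$F_1^\dagger F_1+\int w(t)\,F(t)^\dagger\,W\,F(t)\,dt,\qquad w(t)\ge0.$$
Here $F(t)$ is evolution under $H$ with an absorbing potential proportional to $e^tW$. Such potentials, and their probability balance, are familiar from scattering theory. The exponential schedule lets us deform the time contour in the complex plane. This shows that $F_1$ is a contraction and gives a circuit for it. Every term costs $\tilde O(\beta)$ queries, and amplitude amplification contributes a factor $\sqrt\beta$.

**Collective trace estimation.** The SWAP test pairs one oracle state with one copy of $X$. We instead average the swap over $N$ copies. The mean is still $\operatorname{Tr}(A_jX)$, but the second moment falls from $B^2$ to at most $B^2/N+BL$. The mean estimator of Kothari and O'Donnell [8] turns a small second moment into few queries. It uses a reflection about the whole input state, which mere copies of $X$ do not provide. We show that reflecting about the oracle state alone is enough.

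**Lemma 5** (informal; see Lemma B.2). *With $O(B/L+\epsilon^{-2})$ copies of $X$ and $O(\sqrt{BL}/\epsilon)$ queries, one can compare $\operatorname{Tr}(A_jX)$ with a threshold to accuracy $\epsilon$.*

### 1.4 Application: learning quantum states

Let $0\preceq E_i\preceq I$, for $i\in[m]$, be measurement operators of rank at most $r$, given by Oracles 1 and 2. From copies of an unknown state $\rho$, we want a state proportional to $\exp(\sum_i\lambda_iE_i)$ that reproduces every $\operatorname{Tr}(E_i\rho)$ to within $\epsilon$.

**Theorem 6** (informal; see Corollary D.1). *For fixed $\epsilon$, this takes $\tilde O(1)$ copies and $\tilde O(r\sqrt m+r^{1.5})$ queries and gates. Alternatively, it takes $\tilde O(r)$ copies and $\tilde O(\sqrt{mr}+r^{2.5})$ queries.*

### 1.5 Open questions

We prove no matching lower bound for the second term of (2), and we do not claim that the powers of $\epsilon$ are optimal. Two further questions concern spectral decompositions.

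- Can the leading term $\sqrt{mr}$ be attained in gate complexity?
- Is the term $m^{1/3}r^{7/6}$ necessary when $r<m<r^4$?

**Organization of the appendices.** Appendix A collects known tools and the master algorithm. Appendix B constructs the trace estimator. Appendix C assembles the solver and proves the lower bound, and Appendix D treats learning. Appendix E constructs the Gibbs sampler, using only Appendix A.

## A Feasibility of SDPs

### A.1 Encodings and known subroutines

We assume that oracle outputs have polylogarithmically many bits. Rotation angles are computed to inverse-polynomial accuracy at polylogarithmic gate cost, and we suppress the resulting negligible errors.

**Definition A.1.** Consider a system register $\mathsf S\cong\mathbb C^n$, a flag register $\mathsf C$ with orthonormal basis $|+\rangle,|-\rangle,|\bot\rangle$, and a reference register $\mathsf R$. Let $P_\pm$ project onto the flags $\pm$. A *$\beta$-encoding* of $(K^+,K^-)$ is a unitary preparing a state $|\psi\rangle$ on these registers with
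$$\operatorname{Tr}_{\mathsf{CR}}\big(P_\pm|\psi\rangle\langle\psi|\big)=K^\pm/\beta.$$

If $S_1$ swaps $\mathsf S$ with another copy of $\mathbb C^n$, then
$$\langle\psi|P_\pm S_1|\psi\rangle=K^\pm/\beta\tag{3}$$
as operators on that copy. Recall that a *block-encoding* of $M$ with normalization $\alpha$ is a unitary with top-left block $M/\alpha$. By (3), $O(1)$ uses of a $\beta$-encoding give block-encodings of $K^\pm$ with normalization $\beta$ [9].

Let $y\ge0$ and $\beta\ge B\|y\|_1$. The following steps give a $\beta$-encoding of $(\sum_jy_jA_j^+,\sum_jy_jA_j^-)$.

1. Prepare $\sum_j\sqrt{By_j/\beta}\,|j\rangle$ in $\mathsf R$, and flag the remaining amplitude $\bot$.
2. Use Oracle 1 to give the flags $\pm$ the conditional probabilities $\operatorname{Tr}A_j^\pm/B$.
3. Call Oracle 2 and, controlled on the flag, swap the system half of $|\psi_j^\pm\rangle$ into $\mathsf S$.

This costs $O(1)$ queries and $\tilde O(1+|\mathrm{supp}\,y|)$ gates. In the same way we get a $B$-encoding of $(A_j^+,A_j^-)$ controlled on $j$.

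We use three results from the literature.

**Fact A.2** (two-phase search [2], based on [1, 10]). *Let $V=\sum_j|j\rangle\langle j|\otimes V_j$ be a family of $m$ unitary tests, and let $p_j$ be the probability that $V_j$ accepts a state $\omega$. There is an algorithm using $\mathrm{polylog}(m/\nu)$ copies of $\omega$ and $\sqrt m\,\mathrm{polylog}(m/\nu)$ calls to $V$ and $V^\dagger$. With probability at least $1-\nu$, it either outputs $j$ with $p_j\ge1/3$ or correctly reports that all $p_j<2/3$.*

**Fact A.3** (threshold filter [11]). *Let a Hermitian $H$ be block-encoded with normalization $\alpha\ge1$, and let $0\le k\le\alpha$. With $O(\alpha\log(1/\zeta))$ uses one can block-encode $f(H)$ with normalization 1. Here $f$ is real and, on $[-\alpha,\alpha]$, satisfies $|f(x)|\le\zeta$ for $x\le k$ and $f(x)\ge1/4$ for $x\ge k+1$.*

Call the solution of $U'(\tau)=M(\tau)U(\tau)$, $U(0)=I$, a *dissipative propagator* if $M(\tau)+M(\tau)^\dagger\preceq0$ for all $\tau$. Such a propagator is a contraction.

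**Fact A.4** (dissipative evolution [12]; also [13, Theorem 4] with [14]). *Suppose that $M(\tau)$, for $\tau\in[0,1]$, is dissipative in this sense and is block-encoded, controlled on $\tau$, with normalization $\alpha\ge2$. Suppose also that $\|M'(\tau)\|\le\mathrm{poly}(\alpha)$. Then $U(1)$ can be block-encoded to error $\zeta$ with $\alpha\,\mathrm{polylog}(\alpha/\zeta)$ uses and polylogarithmic gate overhead. The normalization is an absolute constant $c_0$.*

We also use phase estimation, amplitude estimation [15] and fixed-point amplitude amplification [16]. Hamiltonian simulation, linear combinations of block-encodings and oblivious amplitude amplification are used as in [11].

### A.2 Master algorithm

The following is the matrix multiplicative weights method, as used in [1, 2, 17].

**Algorithm 1.** Set $\eta=\epsilon/8$, $T=\lfloor64\epsilon^{-2}\ln n\rfloor+1$ and $y=0$. For $t=1,\dots,T$:

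1. Let $X_t$ be the state proportional to $\exp(-\sum_jy_jA_j)$.
2. Either conclude that $X_t\in\mathcal S_\epsilon$ and return $y$, or find $j_t$ with $\operatorname{Tr}(A_{j_t}X_t)\ge a_{j_t}+\epsilon/4$.
3. Increase $y_{j_t}$ by $\eta$.

If no round returns, report $\mathcal S_0=\emptyset$.

**Proposition A.5.** *If Step 2 is always performed correctly, then Algorithm 1 is correct.*

*Proof.* Suppose that no round returns and that $X^*\in\mathcal S_0$. Let $Z_t=\operatorname{Tr}\exp(-\eta\sum_{\tau<t}A_{j_\tau})$. The Golden–Thompson inequality and $e^{-\eta A_j}\preceq(1+\eta^2)I-\eta A_j$ give
$$Z_{t+1}\le Z_t\exp\big(-\eta a_{j_t}-\eta\epsilon/4+\eta^2\big)=Z_t\exp\big(-\eta a_{j_t}-\epsilon^2/64\big).$$
On the other hand, $Z_1=n$ and
$$Z_{T+1}\ge\exp\Big(-\eta\sum_t\operatorname{Tr}(A_{j_t}X^*)\Big)\ge\exp\Big(-\eta\sum_ta_{j_t}\Big).$$
Hence $T\epsilon^2/64\le\ln n$, contradicting the choice of $T$. ∎

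## B Collective trace estimation

Let $A=A^+-A^-$ satisfy $\|A\|\le1$ and (1), and let $|\psi\rangle$ be the state of a $B$-encoding of $(A^+,A^-)$. Add registers $1,\dots,N$, each a copy of $\mathbb C^n$. Let $S_i$ swap $\mathsf S$ with register $i$, and let $A^{(i)}$ denote $A$ acting on register $i$. Define
$$J=P_+-P_-,\qquad Y=\frac BN\sum_{i=1}^NJS_i,\qquad\Pi=|\psi\rangle\langle\psi|\otimes I,\qquad\bar A=\frac1N\sum_{i=1}^NA^{(i)}.$$
The Hermitian operator $Y$ does not depend on the oracles.

**Lemma B.1.** *We have $\langle\psi|Y|\psi\rangle=\bar A$ and $\|Y\Pi\|^2\le B^2/N+BL$.*

*Proof.* The first claim follows from (3). For the second, write
$$\langle\psi|Y^2|\psi\rangle=\frac{B^2}{N^2}\sum_{i,l}\langle\psi|J^2S_iS_l|\psi\rangle.$$
Each of the $N$ terms with $i=l$ has norm at most 1. For $i\ne l$ we have $S_iS_l=S_{il}S_i$, where $S_{il}$ swaps registers $i$ and $l$. Since $J^2=P_++P_-$, equation (3) shows that this term equals $S_{il}(A^++A^-)^{(i)}/B$. Its norm is at most $L/B$. ∎

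**Lemma B.2.** *Let $|c|\le2$, $\delta\in(0,1)$ and $N=\lceil\max\{B/L,\,900/\delta^2\}\rceil$. There is a unitary test on $X^{\otimes N}$ that*

- *accepts with probability at least $3/4$ if $\operatorname{Tr}(AX)\ge c+\delta$;*
- *accepts with probability at most $1/4$ if $\operatorname{Tr}(AX)\le c-\delta$.*

*It uses the encoding $O(\sqrt{BL}/\delta)$ times, with $\tilde O(N\sqrt{B/L})$ further gates per use.*

*Proof.* Put $s=40\sqrt{BL}$ and $M=(Y-cI)/s$. Lemma B.1 gives $\|M\Pi\|\le(\sqrt2+2)/40<1/10$. Following [8], define the unitary
$$U=(2\Pi-I)(I+iM)(I-iM)^{-1}.$$
It costs two uses of the encoding. The test runs phase estimation of $U$ on $|\psi\rangle\langle\psi|\otimes X^{\otimes N}$, with precision $\delta/(2s)$ and failure probability $0.01$. It accepts if the estimate, taken in $(-\pi,\pi]$, is positive.

For the analysis, let $u$ purify $X^{\otimes N}$, and put
$$\phi=\psi\otimes u,\qquad a=\langle\phi|M|\phi\rangle=\frac{\operatorname{Tr}(AX)-c}{s}.$$
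In both cases of the lemma, $\delta/s\le|a|\le1/10$. Decompose
$$M\phi=a\phi'+\chi,\qquad\phi'=\Pi M\phi/a,\qquad\chi=(I-\Pi)M\phi.$$
Then $\|\chi\|\le1/10$. The variance of $\bar A$ in $X^{\otimes N}$ is at most $1/N$, so
$$\|\phi'-\phi\|=\frac{\|(\bar A-\operatorname{Tr}(AX))u\|}{|\operatorname{Tr}(AX)-c|}\le\frac1{\delta\sqrt N}\le\frac1{30}.$$

Let $w=(I-iM)\phi=\phi-ia\phi'-i\chi$. The reflection $2\Pi-I$ fixes $\phi$ and $\phi'$ and negates $\chi$. Hence $Uw=\phi+ia\phi'-i\chi$, and
$$(U-I)w=2ia\phi',\qquad(U+I)w=2(\phi-i\chi).$$
Write $v_\theta$ for the component of a vector $v$ in the $e^{i\theta}$-eigenspace of $U$. The first equation gives $\phi'_0=0$. For $\theta\ne0$, eliminating $w_\theta$ gives
$$\big(a\cot(\theta/2)-1\big)\phi'_\theta=(\phi-\phi'-i\chi)_\theta.\tag{4}$$

Call $\theta$ *bad* if $\theta=0$ or $|a\cot(\theta/2)-1|>1/2$, and let $Q$ project onto the bad eigenspaces. By (4), $\|Q\phi'\|\le2(\|\phi-\phi'\|+\|\chi\|)$. Therefore
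$$\|Q\phi\|\le3\|\phi-\phi'\|+2\|\chi\|\le3/10.$$
If $\theta$ is not bad, then $\tan(\theta/2)/a\in[2/3,2]$. So $\theta$ has the sign of $a$, and $\delta/s\le|a|\le|\theta|\le4|a|\le0.4$. The test thus returns the sign of $a$ with probability at least $0.9$.

It remains to implement the oracle-free factor of $U$. The operator $M$ has a block-encoding with normalization $O(\sqrt{B/L})$ that uses $\tilde O(N)$ gates. Moreover,
$$(I+iM)(I-iM)^{-1}=2\int_0^\infty e^{-\tau}e^{iM\tau}\,d\tau-I.$$
This is a linear combination of unitaries of total weight 3. Truncate the integral at logarithmic $\tau$, discretize it, and apply Hamiltonian simulation and oblivious amplitude amplification. This gives inverse-polynomial error with $\tilde O(N\sqrt{B/L})$ gates. We choose the error so that the acceptance probability changes by at most $0.01$. ∎

The number $c$ enters only as a coefficient in the block-encoding of $M$, so it may be supplied in a quantum register.

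## C Quantum SDP solver with quantum inputs

### C.1 The solver

**Theorem C.1.** *Under (1), the feasibility problem can be solved with probability at least $0.98$ using the number of queries in (2). The gate count is at most $\tilde O\big((B/L+\epsilon^{-2})\sqrt{B/L}\big)$ times that bound. A returned vector $y$ has $O(\epsilon^{-2}\log n)$ nonzero entries.*

*Proof.* We implement Step 2 of Algorithm 1. Let $V_j$ be the test of Lemma B.2 for $A_j$, with $c=a_j+\epsilon/2$ and $\delta=\epsilon/4$. Then $N=O(B/L+\epsilon^{-2})$. Apply Fact A.2 with $\omega=X_t^{\otimes N}$ and $\nu=1/(100T)$.

If the search outputs $j$ with $p_j\ge1/3$, then $\operatorname{Tr}(A_jX_t)>a_j+\epsilon/4$. If all $p_j<2/3$, then $\operatorname{Tr}(A_jX_t)<a_j+3\epsilon/4$ for all $j$, so $X_t\in\mathcal S_\epsilon$. By Proposition A.5, the algorithm with exact copies errs with probability at most $0.01$.

We prepare the copies by Theorem E.2, with $\beta=\max\{1,\eta TB\}=\tilde O(B/\epsilon)$. There are $\tilde O(TN)$ copies in all. We choose their accuracy so that the trace-distance errors sum to at most $0.01$, which affects only logarithms.

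Each of the $T=\tilde O(\epsilon^{-2})$ rounds therefore costs
$$\tilde O\big(\sqrt m\cdot\sqrt{BL}/\epsilon+N(B/\epsilon)^{3/2}\big)$$
queries, which gives (2). A query in a test comes with $\tilde O(N\sqrt{B/L})$ gates. A query in the sampler comes with $\tilde O(T)$ gates, because $y$ has at most $T$ nonzero entries. ∎

**Remark.** For general SDPs, including dual solutions, [2] gives the query bound $\tilde O((B\sqrt m+T_{\rm Gibbs})\gamma^4)$. Here $\gamma$ is the product of the bounds on the primal and dual solutions, divided by the error, and $T_{\rm Gibbs}$ is the sampling cost at $\beta=\tilde O(B\gamma)$. Substituting Theorem E.2 improves their term $B^{3.5}\gamma^{7.5}$ to $B^{1.5}\gamma^{5.5}$.

### C.2 Lower bound

**Theorem C.2.** *Let $m\ge2$, $\epsilon\le1/16$, $1\le L\le B$ and $n\ge2B/L$. Every bounded-error solver for inputs satisfying (1) makes $\Omega(\sqrt{mBL}/\epsilon)$ queries. For $2\le r\le n$, every bounded-error solver for spectral decompositions of rank at most $r$ makes $\Omega(\sqrt{mr}/\epsilon)$ queries.*

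*Proof.* We use the hybrid argument [18], as does [2]. Let $k=\lfloor B/L\rfloor$, and let $P$ project onto the first $2k$ basis vectors. For $x\in\{0,1\}^{m-1}$ of weight at most one and $j<m$, set
$$A_j^-=\tfrac L4P,\qquad A_j^+=\tfrac L4P+4\epsilon x_j\big(|1\rangle\langle1|-|2\rangle\langle2|\big),\qquad a_j=0.$$
Let $A_m=-|1\rangle\langle1|$, with its spectral decomposition, and $a_m=-1$. These matrices satisfy (1).

If $x=0$, then $|1\rangle\langle1|\in\mathcal S_0$. If $x_j=1$, then any $X\in\mathcal S_\epsilon$ would have $X_{11}\ge1-\epsilon$, and hence $\operatorname{Tr}(A_jX)\ge4\epsilon(1-2\epsilon)>\epsilon$. So $\mathcal S_\epsilon=\emptyset$, and a solver must distinguish $x=0$ from each unit vector.

Oracles 1 and 3 do not depend on $x$. For Oracle 2, use the purifications $\sum_i\sqrt{p_i}|i\rangle|i\rangle$. Setting $x_j=1$ changes two probabilities from $1/(2k)$ to $(1\pm16\epsilon/L)/(2k)$. The purification therefore moves by at most
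$$\Delta=\frac{16\epsilon}{L\sqrt k}=O\Big(\frac{\epsilon}{\sqrt{BL}}\Big).$$
Choose the oracle for $x=0$ to be block diagonal in $j$. Obtain the oracle for $x_j=1$ by composing block $j$ with a plane rotation. The two oracles differ only in that block, and there by at most $\Delta$ in norm. The same holds for their inverses and controlled versions.

Suppose the solver makes $q$ queries. Let $b_{j,t}$ be the norm of the part of its state that queries index $j$ at step $t$ when $x=0$. The final states for $x=0$ and $x_j=1$ differ by at most $\Delta\sum_tb_{j,t}$, and this must be $\Omega(1)$. Since $\sum_jb_{j,t}\le\sqrt{m-1}$, summing over $j<m$ gives $q=\Omega(\sqrt m/\Delta)$.

For the second claim, take $L=1$ and $k=\lfloor r/2\rfloor$. Keep $A_j^+$, but set $A_j^-=0$ and $a_j=1/4$ for $j<m$. All decompositions are now spectral, and $|1\rangle\langle1|$ remains feasible for $x=0$. If $x_j=1$ and $X_{11}\ge1-\epsilon$, then $\operatorname{Tr}(A_jX)\ge(\frac14+4\epsilon)(1-\epsilon)>\frac14+\epsilon$. The same argument applies with $\Delta=O(\epsilon/\sqrt r)$. ∎

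**Corollary C.3.** *For fixed $\epsilon\le1/16$, and $m,n,r$ as in Theorem C.2, the bounds of Corollary 3 hold.*

*Proof.* For arbitrary decompositions take $L=B$, and note that $B^{1.5}\le B\sqrt m$ when $m\ge B$.

For spectral decompositions, $B=r$ and every $L\in[1,r]$ are valid, so (2) becomes $\tilde O(\sqrt{mrL}+r^{2.5}/L)$. Choose $L=r$ if $m\le r$, $L=(r^4/m)^{1/3}$ if $r\le m\le r^4$, and $L=1$ if $m\ge r^4$. The three costs are $\tilde O(r^{3/2})$, $\tilde O(m^{1/3}r^{7/6})$ and $\tilde O(\sqrt{mr})$. Theorem C.2 supplies the lower bounds. ∎

## D Application: learning quantum states

**Corollary D.1.** *Let $0\preceq E_i\preceq I$ and $\operatorname{Tr}E_i\le r$ for $i\in[m]$, and let $1\le L\le r$. With probability at least $0.98$, one can find $\lambda$ such that $\sigma\propto\exp(\sum_i\lambda_iE_i)$ satisfies $|\operatorname{Tr}E_i(\sigma-\rho)|\le\epsilon$ for all $i$. This takes $\tilde O(\epsilon^{-2}(r/L+\epsilon^{-2}))$ copies of $\rho$. The query and gate counts are those of Theorem C.1 with $B=r$.*

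*Proof.* Run Algorithm 1 on the $2m$ constraints $A_{i,b}=bE_i$ and $a_{i,b}=b\operatorname{Tr}(E_i\rho)$, where $b=\pm1$. The state $\rho$ lies in $\mathcal S_0$, so a correct run returns a solution.

The unknown thresholds are needed only in Step 2. Add a qubit and define
$$\tilde X_t=\tfrac12\big(|0\rangle\langle0|\otimes X_t+|1\rangle\langle1|\otimes\rho\big),\qquad\tilde A_{i,b}=b\,\big(|0\rangle\langle0|-|1\rangle\langle1|\big)\otimes E_i.$$
Then $\operatorname{Tr}(\tilde A_{i,b}\tilde X_t)=\frac12(\operatorname{Tr}(A_{i,b}X_t)-a_{i,b})$. A copy of $\tilde X_t$ needs at most one copy each of $X_t$ and $\rho$.

The spectral decomposition of $\tilde A_{i,b}$ satisfies (1) with trace bound $2r$ and norm bound $L$. Its encoding costs $O(1)$ queries. Apply Lemma B.2 to it with $c=\epsilon/4$ and $\delta=\epsilon/8$. The rest of the proof of Theorem C.1 is unchanged. ∎

## E Gibbs sampling of Hamiltonians of bounded trace norm

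### E.1 A positive decomposition of the Gibbs operator

Let $H$ and $W$ be Hermitian, with
$$W\succeq0,\qquad H\preceq W,$$
and put $Z=\operatorname{Tr}e^H$. Fix $\kappa\in(0,1/2)$. Let $t_1=\ln2$, and choose $t_0<0$ with $e^{t_0}\|W\|\le\kappa$. Consider the equation
$$G'(z)=-i\,(H-e^zW)\,G(z),\qquad G(t_0)=I,\qquad z\in\mathbb C.\tag{5}$$
It is linear with entire coefficients, so it has a unique entire solution. In particular, $G(z)$ may be computed along any path from $t_0$ to $z$. For $t\in[t_0,t_1]$, put
$$F(t)=G(t+i/2).$$

**Lemma E.1.** *Let $\mu\ge\lambda_{\max}(H)$.*

*(a) The operator $F(t_1)$ is a product of two dissipative propagators. So is $e^{-\mu/2}F(t)$ for each $t\in[t_0,t_1]$.*

*(b) We have*
$$F(t_0)^\dagger F(t_0)=F(t_1)^\dagger F(t_1)+2\sin(\tfrac12)\int_{t_0}^{t_1}e^t\,F(t)^\dagger WF(t)\,dt.$$

*(c) We have $\|F(t_0)^\dagger F(t_0)-e^H\|_1\le(e^\kappa-1)Z$.*

*Proof.* Restrict (5) to the sides of the rectangle with corners $t_0$, $t_1$, $t_1+i/2$ and $t_0+i/2$. Parametrize them by increasing $t\in[t_0,t_1]$ or $\theta\in[0,1/2]$.

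| Side | $z$ | Generator | Hermitian part |
|---|---|---|---|
| bottom | $t$ | $-i(H-e^tW)$ | $0$ |
| right | $t_1+i\theta$ | $H-2e^{i\theta}W$ | $H-2\cos\theta\,W$ |
| left | $t_0+i\theta$ | $H-e^{t_0+i\theta}W$ | $H-e^{t_0}\cos\theta\,W$ |
| top | $t+i/2$ | $-i(H-e^{t+i/2}W)$ | $-\sin(\frac12)\,e^tW$ |

(a) Compute $F(t_1)$ along the bottom and then the right side. The bottom is unitary. On the right, $2\cos\theta\ge1$, so the Hermitian part is at most $H-W\preceq0$.

Compute $F(t)$ along the left side and then the top. On the left, the Hermitian part is at most $H\preceq\mu I$. Subtracting $\mu I$ from the generator makes it dissipative and multiplies the propagator by $e^{-\mu/2}$. The top is already dissipative.

(b) The last row of the table gives
$$\frac d{dt}F(t)^\dagger F(t)=-2\sin(\tfrac12)\,e^t\,F(t)^\dagger WF(t).$$
Integrate from $t_0$ to $t_1$.

(c) The operator $F(t_0)$ is the propagator of the left side. Expand it in a Dyson series around $H$. The term of order zero is $e^{H/2}$. The term of order $k$ is an integral, over a region of volume $2^{-k}/k!$, of products
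$$e^{s_0H}D_1e^{s_1H}\cdots D_ke^{s_kH},\qquad s_l\ge0,\quad\sum_ls_l=\tfrac12,\quad\|D_l\|\le\kappa.$$
The Schatten $(1/s)$-norm of $e^{sH}$ is $Z^s$. By Hölder's inequality, each product has Hilbert–Schmidt norm at most $\kappa^k\sqrt Z$. Hence
$$\|F(t_0)-e^{H/2}\|_2\le(e^{\kappa/2}-1)\sqrt Z.$$
Consequently,
$$\|F(t_0)^\dagger F(t_0)-e^H\|_1\le\|F(t_0)-e^{H/2}\|_2\,\big(\|F(t_0)\|_2+\sqrt Z\big)\le(e^\kappa-1)Z.\qquad∎$$

### E.2 Sampling from the Gibbs state

**Theorem E.2.** *Let $\beta\ge1$ and $\xi\in(0,1/2)$. Suppose we are given a $\beta$-encoding of $(K^+,K^-)$ on $q$ qubits, and let $K=K^+-K^-$. One can prepare a state within trace distance $\xi$ of $e^{-K}/\operatorname{Tr}e^{-K}$ with $\beta^{3/2}\,\mathrm{polylog}(\beta/\xi)$ uses of the encoding and its inverse. Each use comes with $\mathrm{poly}(q,\log(\beta/\xi))$ further gates.*

*Proof.* Define
$$H=\frac\beta nI-K,\qquad W=\frac\beta nI+K^-.$$
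The target state is $e^H/Z$. We have $W\succeq0$, $W-H=K^+\succeq0$ and $\|H\|,\|W\|\le2\beta$. Since $\operatorname{Tr}H\ge0$, the top eigenvalue $\lambda$ of $H$ is nonnegative and $Z\ge n+\operatorname{Tr}H\ge n$. Thus
$$Z\ge\max\{n,e^\lambda\}.\tag{6}$$

By (3), $H$ and $W$ have block-encodings with normalization $O(\beta)$. We can also prepare $W/(2\beta)$ as a subnormalized state with a success flag. To do so, toss a fair coin, and either prepare $I/n$ or run the encoding and require the flag $-$.

Let $\kappa$ be a sufficiently small constant multiple of $\xi$, and put $t_0=\ln(\kappa/(2\beta))$.

*Step 1: locating the top eigenvalue.* This step is a warm-start argument as in [2, 7]. For an integer $k\ge0$, prepare $W/(2\beta)$ and apply the filter of Fact A.3 with $\zeta^2=1/(128\beta)$. The success probability is $\operatorname{Tr}(f(H)^2W)/(2\beta)$.

- If $\lambda\le k$, this probability is at most $1/(128\beta)$.
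- If $\lambda\ge k+1$, a top eigenvector $v$ has $\langle v|W|v\rangle\ge\lambda\ge1$. The probability is then at least $1/(32\beta)$.

Amplitude estimation separates these cases with $O(\sqrt\beta\log(1/\nu))$ repetitions and error probability $\nu$. A positive answer certifies $\lambda>k$, and a negative answer certifies $\lambda<k+1$.

Treat $k=-1$ as positive and $k=\lceil2\beta\rceil$ as negative. Binary search finds a $k$ with a positive answer at $k-1$ and a negative answer at $k$. Set $\mu=k+1$. Taking $\nu$ small enough, with probability at least $1-\kappa$ we have
$$\lambda\le\mu\le\lambda+2.\tag{7}$$
This step costs $\beta^{3/2}\,\mathrm{polylog}(\beta/\xi)$ uses.

*Step 2: a single trial.* Put
$$w(t)=4\sin(\tfrac12)\,\beta\,e^{\mu+t},\qquad\Lambda=n+\int_{t_0}^{t_1}w(t)\,dt.$$
By (6) and (7), $\Lambda\le n+4\beta e^\mu\le31\beta Z$.

**Algorithm 2.** Choose one of the following branches at random.

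- With probability $n/\Lambda$, prepare $I/n$ and apply a block-encoding of $F(t_1)^\dagger$.
- With probability density $w(t)/\Lambda$, prepare $W/(2\beta)$ and apply a block-encoding of $e^{-\mu/2}F(t)^\dagger$.

The trial succeeds if the preparation succeeds and the ancillas of the block-encoding return to zero.

Lemma E.1(a) and Fact A.4 supply both block-encodings, with normalization $c_0^2$. Indeed, each generator is a linear combination of $H$, $W$ and $I$ with explicit smooth coefficients. Each side of the rectangle has length $O(\log(\beta/\kappa))$. After rescaling time to $[0,1]$, the generators have normalization $\alpha=O(\beta\log(\beta/\kappa))$ and derivatives of norm $\mathrm{poly}(\alpha)$. The adjoints are obtained by inverting the circuits. A trial therefore costs $\beta\,\mathrm{polylog}(\beta/\xi)$ uses.

By Lemma E.1(b), the unnormalized state on success is
$$\frac1{c_0^4\Lambda}\left(F(t_1)^\dagger F(t_1)+\int_{t_0}^{t_1}\frac{w(t)e^{-\mu}}{2\beta}F(t)^\dagger WF(t)\,dt\right)=\frac{F(t_0)^\dagger F(t_0)}{c_0^4\Lambda}.\tag{8}$$
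By Lemma E.1(c), its trace is $\Omega(Z/\Lambda)=\Omega(1/\beta)$. After normalization it is within $O(\kappa)$ of $e^H/Z$.

*Step 3: discretization and amplification.* The contractions $e^{-\mu/2}F(t)$ have $t$-derivative of norm at most $\|H\|+2\|W\|\le6\beta$. Round $t$ down to a uniform grid of spacing $\Theta(\kappa/\beta^2)$, and implement the block-encodings to error $\kappa/\beta$. This changes (8) by $O(\kappa/\beta)$ in trace norm. The success probability remains $\Omega(1/\beta)$, and the normalized state changes by $O(\kappa)$.

Take the number of grid points to be a power of two. Their probabilities form a geometric sequence, so the corresponding superposition is a product state on $O(\log(\beta/\kappa))$ qubits. To control the evolution on this register, apply Fact A.4 to the direct sum of the rescaled generators over the grid points. The whole trial is then a unitary circuit of the same cost.

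Fixed-point amplitude amplification with $O(\sqrt\beta\log(1/\kappa))$ trials produces the normalized success state to error $\kappa$. Including the failure probability of Step 1, the total error is $O(\kappa)\le\xi$. The total cost is $\beta^{3/2}\,\mathrm{polylog}(\beta/\xi)$. ∎
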